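\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Xc}{\mathcal X}
\newcommand{\arw}{\longrightarrow}
\newcommand{\tf}{\mathrm{tf}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Calabi--Yau manifolds with the same periods and different motives]{Calabi--Yau manifolds with the same periods\\ and different motives}
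\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in every dimension $n\geq 4$, the integral middle Hodge structure of a very general Calabi--Yau manifold need not determine its motive. We construct complete families of simply connected Calabi--Yau $n$-folds whose very general member has partners in the same family with Hodge isometric $H^n(-,\ZZ)$, but with non-isomorphic rational Hodge structures in other degrees. These manifolds are pairwise not birational, not derived equivalent and not $\LL$-equivalent, and their number grows exponentially with $n$. Thus the Torelli problem has a negative answer even up to these weaker equivalences. No such difference of Hodge structures can occur in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

A $K3$ surface can be recovered from the Hodge structure and the intersection form on its second cohomology. For a Calabi--Yau $n$-fold $X$ the corresponding data on $H^n(X,\ZZ)$ always determine $X$ locally in moduli, and the Torelli problem asks how much they determine globally. They determine the general quintic threefold \cite{voisin_quintic}, and finiteness statements are available in all dimensions \cite{serebrennikov}. In general they do not determine the isomorphism class \cite{szendroi}, nor the birational class. Deformation equivalent, non-birational Calabi--Yau manifolds with Hodge isometric middle cohomology were found in dimension three by Ottem--Rennemo \cite{ottemrennemo} and Borisov--C\u ald\u araru--Perry \cite{bcp}, in dimension five by Manivel \cite{manivel}, and in dimension $k^2-1$, for $k$ even, by Rampazzo \cite{rampazzo}.

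In each of these pairs the Hodge isometry has a geometric cause. The two varieties are $\LL$-equivalent, i.e.\ they have the same class in the Grothendieck ring of varieties once the class $\LL$ of the affine line is inverted, and the pairs of \cite{ottemrennemo,bcp,manivel} are also shown there to be derived equivalent. In particular the rational Hodge structures agree in every degree. This leaves room for a weaker Torelli theorem: inside a deformation family, do the periods determine the very general member up to derived equivalence, up to $\LL$-equivalence, or at least up to isomorphism of motives? For threefolds the derived version is discussed in \cite{ottemrennemo,addingtontighe}. The main candidate for a counterexample, due to Aspinwall and Morrison, was ruled out by Addington and Tighe \cite{addingtontighe}, who proved that its rational Hodge isometries have no integral counterpart.

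We answer all three questions in the negative, in every dimension greater than three.

\begin{theorem}[Theorem \ref{thm:main_body}]\label{thm:main_intro}
For every $n\geq4$ there is a smooth projective family of simply connected Calabi--Yau $n$-folds over a smooth connected variety, complete at every point, whose very general fiber belongs to a set of $N_n\geq 2$ fibers $X_1,\dots,X_{N_n}$ such that, for all $i\neq j$:
\begin{enumerate}
\item there is a Hodge isometry $H^n(X_i,\ZZ)\simeq H^n(X_j,\ZZ)$;
\item for some $k$ the rational Hodge structures $H^k(X_i,\QQ)$ and $H^k(X_j,\QQ)$ are not isomorphic, so that $X_i$ and $X_j$ have non-isomorphic rational Chow motives;
\item $X_i$ and $X_j$ are not birational, not derived equivalent and not $\LL$-equivalent.
\end{enumerate}
One has $N_n=2,3,4,15,20,35$ for $n=4,\dots,9$, and $N_n\geq c\,2^n/\sqrt n$ for a constant $c>0$.
\end{theorem}

Completeness means that the family contains all small deformations of its fibers, so the phenomenon is not confined to special points of the moduli space. The bound $n\geq4$ is optimal for (2): the cohomology of a Calabi--Yau threefold outside degree three consists of Hodge classes, so its Hodge structure depends only on the deformation type.

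The simplest case is a two-parameter family of fourfolds $X(E_1,E_2)$, indexed by ordered pairs of elliptic curves. The Hodge lattice $H^4$ is symmetric in $E_1$ and $E_2$, while
\[
H^3\bigl(X(E_1,E_2),\QQ\bigr)(1)\simeq H^1(E_1,\QQ)^{\oplus 14}\oplus H^1(E_2,\QQ)^{\oplus 2}.
\]
In general we divide a collection of elliptic curves into two groups, form the Kummer-type Calabi--Yau manifold of each group, and take the fiber product of two quadratic twists of these over a rational curve or surface. The cohomology which remembers the division lies in degrees of parity opposite to $n$, and the middle cohomology sees only the tensor product of all the curves. A monodromy argument shows that the resulting symmetry is integral.

The building blocks are known. The Kummer-type manifolds are due to Borcea \cite{borcea_cm,borcea}, Voisin \cite{voisin_miroirs} and Cynk--Hulek \cite{cynkhulek}, and fiber products over $\PP^1$ go back to Schoen \cite{schoen}. In even dimension we also use Nikulin's theory of discriminant forms \cite{nikulin}.

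Let us also say what is not proved. We do not decide whether Hodge equivalent Calabi--Yau \emph{threefolds} are derived equivalent. Our examples say nothing about Torelli statements whose hypothesis involves the cohomology in all degrees. Finally, as in \cite{rampazzo}, an isometry is required to preserve the cup product. For $n$ odd all of $H^n$ is primitive in our examples, so that (1) is an isomorphism of polarized Hodge structures. For $n$ even we do not claim compatibility with an ample class.

\subsection*{Notations and conventions}
We work over $\CC$. A \emph{Calabi--Yau $n$-fold} is a simply connected smooth projective variety with trivial canonical bundle and $h^{p,0}=0$ for $0<p<n$. Two $n$-folds are \emph{Hodge equivalent} if there is an isomorphism between their groups $H^n(-,\ZZ)$ preserving the Hodge structure and the cup product. They are \emph{$\LL$-equivalent} if the difference of their classes in the Grothendieck ring is killed by a power of $\LL$ \cite{kuznetsovshinder}.

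Cohomology has rational coefficients unless otherwise stated, and the subscript $\tf$ denotes the quotient by torsion. A graded Hodge structure is \emph{of Tate type} if it vanishes in odd degrees and has type $(p,p)$ in degree $2p$. A smooth projective variety, possibly disconnected, is of Tate type if its cohomology is. The twist $(-1)$ raises degrees by two. In the presence of an involution, a superscript $-$ denotes the anti-invariant part.

\section{Calabi--Yau fiber products of Kummer type}

\subsection{Double covers and Kummer manifolds}
By a \emph{double cover} we mean a finite morphism $F\to V$ of degree two between smooth connected projective varieties, with nonempty branch divisor $R$. We identify $R$ with the fixed locus of the covering involution $\iota$. Given a second double cover $(F',V',R',\iota')$, we set
\[
F*F':=\Bl_{R\times R'}(F\times F')/\langle\iota\times\iota'\rangle .
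\]
This variety is smooth, and it is the crepant resolution of the transversal $A_1$ singularities of $(F\times F')/\langle\iota\times\iota'\rangle$. The involution $\iota\times\id$ makes it a double cover of $\Bl_{R\times R'}(V\times V')$, branched along the strict transforms of $R\times V'$ and $V\times R'$, which are disjoint (see \cite[Proposition 2.1]{cynkhulek}).

An elliptic curve, with the involution $-1$, is a double cover of $\PP^1$ branched at four points. For elliptic curves $E_1,\dots,E_k$ we define
\[
F(E_1,\dots,E_k):=(\cdots(E_1*E_2)*\cdots)*E_k .
\]
The next lemma is essentially contained in \cite[Section 2]{cynkhulek}.

\begin{lemma}\label{lem:kummer}
Let $F=F(E_1,\dots,E_k)$, with quotient $V$ and branch divisor $R$. Then:
\begin{enumerate}
\item $F$ has dimension $k$ and trivial canonical bundle, and $V$ is rational;
\item $H^*(F)^-=H^1(E_1)\otimes\cdots\otimes H^1(E_k)$, placed in degree $k$;
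\item $V$ and $R$ are of Tate type, with total Betti numbers
\[
v_k=\tfrac12\bigl(6^k+(-2)^k\bigr),\qquad r_k=\tfrac12\bigl(6^k-(-2)^k\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The case $k=1$ is clear. Let us pass from $F$ to $F*E$. An involution fixing a divisor changes the sign of a nowhere vanishing volume form. Hence $\iota\times(-1)$ preserves the volume form of $F\times E$, and $F*E$ has trivial canonical bundle. By the blow-up formula
\[
H^*(F*E)=H^*(V\times\PP^1)\ \oplus\ H^*(F)^-\otimes H^1(E)\ \oplus\ H^*(R\times E[2])(-1),
\]
and the anti-invariant part is the middle summand. The new quotient is the blow-up of $V\times \PP^1$ along four copies of $R$. The new branch divisor is the disjoint union of $R\times\PP^1$ and four copies of $V$. Both are of Tate type, and $v_{k+1}=2v_k+4r_k$, $r_{k+1}=4v_k+2r_k$, with $v_1=2$ and $r_1=4$.
\end{proof}

\subsection{Two bidouble covers}\label{subsec:bases}
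For $d=1,2$ we now choose a rational variety $B$ of dimension $d$ and two double covers $Z_1,Z_2\to B$ whose branch divisors $D_1,D_2$ are transversal. The fiber product
\[
Z:=Z_1\times_BZ_2
\]
is smooth and connected. It carries commuting involutions $\sigma_1,\sigma_2$, induced by those of $Z_1,Z_2$. The fixed locus of $\sigma_i$ is the reduced preimage $C_i$ of $D_i$, that is
\[
C_1=D_1\times_BZ_2,\qquad C_2=Z_1\times_BD_2 .
\]
The other involution acts on $C_i$ with quotient $D_i$. We call $M_0\subset H^*(Z)$ the part on which both $\sigma_1$ and $\sigma_2$ act as $-1$, so that
\begin{equation}\label{eq:cohomology_Z}
H^*(Z)=H^*(B)\oplus H^*(Z_1)^-\oplus H^*(Z_2)^-\oplus M_0 .
\end{equation}

\medskip\noindent\emph{The curve.} For $d=1$ and $\lambda\neq0,1$ we take $B=\PP^1$, $D_1=\{0,\infty\}$ and $D_2=\{1,\lambda\}$. The covers are $w_1^2=t$ and $w_2^2=(t-1)(t-\lambda)$.

\medskip\noindent\emph{The surface.} For $d=2$ we start from the four lines $x\pm y\pm z=0$ and the two lines $xy=0$ in $\PP^2$. (These six lines also occur, for another purpose, in \cite[Section 2]{cynkhulek}.) The first four have six nodes. Four of them,
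\[
(0:1:\pm1),\qquad(1:0:\pm1),
\]
lie on $xy=0$. We call these $q_1,\dots,q_4$, and we call $q_5,q_6$ the nodes $(1:\pm1:0)$. Let $q_0=(0:0:1)$.

Blow up $q_0,\dots,q_6$, with exceptional curves $e_0,\dots,e_6$. The strict transforms of the six lines are now pairwise disjoint. The strict transforms $\ell_x,\ell_y$ of $x=0$ and $y=0$ meet $e_1\cup\dots\cup e_4$ in four points. Let $B$ be the blow-up of these four points, with exceptional curves $e'_1,\dots,e'_4$. We define:
\begin{itemize}
\item $D_1$ to be the strict transform of the four lines $x\pm y\pm z=0$;
\item $D_2$ to be the strict transform of $\ell_x+\ell_y+e_1+\dots+e_4$.
\end{itemize}
These are disjoint unions of four and six smooth rational curves respectively, and they meet transversally in eight points. Write $h$ for the class of a line, and use the same letters for exceptional curves and their total transforms. Then $D_i\sim2L_i$, where
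\begin{equation}\label{eq:classes}
L_1=2h-\sum_{i=1}^6e_i,\qquad L_2=h-e_0-\sum_{i=1}^4e'_i,\qquad L_1+L_2=-K_B .
\end{equation}
We let $Z_i\to B$ be the corresponding double covers.

\begin{lemma}\label{lem:bases}
In both cases $Z$ has trivial canonical bundle, and $B$, $D_i$, $Z_i$, $C_i$ are of Tate type. The Hodge structure $M_0$ has rank two, lies in degree $d$, and has types $(d,0)$ and $(0,d)$. The anti-invariant parts have the following dimensions:
\[
\begin{array}{c|cccc}
 & H^*(Z_1)^- & H^*(Z_2)^- & H^*(C_1)^- & H^*(C_2)^-\\ \hline
d=1 & 0&0&2&2\\
d=2 & 6&2&0&4
\end{array}
\]
\end{lemma}

\begin{proof}
For $d=1$ each $Z_i$ is rational and each $C_i$ consists of four points, exchanged in pairs. The curve $Z$ is an \'etale double cover of the Legendre curve $w^2=t(t-1)(t-\lambda)$, and $M_0=H^1(Z)$.

Let $d=2$. The surface $Z_2$ is birational to the quadric cone $w^2=xy$. The pencil of lines through $q_1$ makes $Z_1$ birational to a conic bundle over $\PP^1$. So both surfaces are rational. Since $B$ is obtained from $\PP^2$ by eleven blow-ups, $b_2(B)=12$ and $e(B)=14$. Therefore $\dim H^*(Z_i)^-=e(B)-e(D_i)$ equals $6$ for $i=1$ and $2$ for $i=2$.

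By \eqref{eq:classes} the canonical bundle of $Z$ is trivial, and
\[
h^1(\Oc_Z)=h^1(\Oc_{Z_1})+h^1(\Oc_{Z_2})+h^1(K_B)=0.
\]
Thus $Z$ is a $K3$ surface. By \eqref{eq:cohomology_Z} the summand $M_0$ lies in $H^2(Z)$, contains $H^{2,0}(Z)$, and has rank $22-12-6-2=2$.

Each of the lines $x\pm y\pm z=0$ passes through exactly two of $q_1,\dots,q_4$. Hence each component of $D_1$ meets $D_2$ twice, and $C_1$ consists of four rational curves, each preserved by $\sigma_2$. This gives $H^*(C_1)^-=0$. In the same way $C_2$ has one rational component over each of $e_1,\dots,e_4$. The remaining two components of $D_2$ are disjoint from $D_1$, so $C_2$ splits over each of them. This gives $\dim H^*(C_2)^-=4$.
\end{proof}

\subsection{The main construction}\label{subsec:construction}
Fix $n\geq4$. Set $d=1$ if $n$ is odd and $d=2$ if $n$ is even, and let $m=n-d$, which is even. There is a unique way to write
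\begin{equation}\label{eq:parity}
m=a+b,\qquad 1\leq a\leq b\leq a+2,\qquad a\equiv b\equiv n+1\pmod 2 .
\end{equation}
For $n=4,5,6,7$ the pair $(a,b)$ is $(1,1)$, $(2,2)$, $(1,3)$, $(2,4)$. Given elliptic curves $E_1,\dots,E_m$, put
\[
F_1=F(E_1,\dots,E_a),\qquad F_2=F(E_{a+1},\dots,E_m).
\]
Denote their involutions, quotients and branch divisors by $\iota_i$, $V_i$ and $R_i$, and let $M_i=H^*(F_i)^-$.

On $Y=Z\times F_1\times F_2$ consider the group $G\simeq(\ZZ/2)^2$ generated by
\[
g_1=\sigma_1\times\iota_1\times\id,\qquad g_2=\sigma_2\times\id\times\iota_2 .
\]
The fixed loci of these involutions are
\[
W_1=C_1\times R_1\times F_2,\qquad W_2=C_2\times F_1\times R_2 .
\]
They have codimension two and meet transversally along $W_{12}\simeq(D_1\cap D_2)\times R_1\times R_2$. This intersection is the fixed locus of $g_1g_2$, and it is empty for $d=1$. Let $\widetilde Y$ be obtained by blowing up $W_1$ and then the strict transform of $W_2$.

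\begin{definition}
We define $X=X(E_1,\dots,E_m):=\widetilde Y/G$. Equivalently,
\[
X=(Z_1*F_1)\times_B(Z_2*F_2).
\]
\end{definition}

Near any point, $Y/G$ is the product of a smooth germ with at most two surface singularities of type $A_1$, and $X\to Y/G$ is the product of their minimal resolutions. The volume form of $Y$ is $G$-invariant. Hence $X$ is a smooth projective $n$-fold with trivial canonical bundle.

\begin{proposition}\label{prop:cohomology}
There is a decomposition of graded Hodge structures
\begin{equation}\label{eq:decomposition}
H^*(X)=A\ \oplus\ T\ \oplus\ (M_1\otimes P_1)\ \oplus\ (M_2\otimes P_2),
\end{equation}
where
\[
T=M_0\otimes H^1(E_1)\otimes\cdots\otimes H^1(E_m)
\]
lies in degree $n$, and $A,P_1,P_2$ are of Tate type. The spaces $P_i$ vanish in degree zero, and their dimensions are
\begin{equation}\label{eq:multiplicities}
(p_1,p_2)=
\begin{cases}
(2r_b,\ 2r_a) & n\text{ odd},\\
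(6v_b+4r_b,\ 2v_a) & n\text{ even}.
\end{cases}
\end{equation}
Moreover $H^n(X)=T$ for $n$ odd, and $H^n(X)=T\oplus A^n$ is an orthogonal decomposition for $n$ even.
\end{proposition}

\begin{proof}
The strict transform of $W_2$ is its blow-up along $W_{12}$. Applying the blow-up formula we find, $G$-equivariantly,
\[
H^*(\widetilde Y)=H^*(Y)\oplus H^*(W_1)(-1)\oplus H^*(W_2)(-1)\oplus H^*(W_{12})(-2).
\]
The group $G$ acts trivially on $W_{12}$. By the K\"unneth formula and \eqref{eq:cohomology_Z}:
\begin{align*}
H^*(Y)^G={}&H^*(B\times V_1\times V_2)\ \oplus\ M_0\otimes M_1\otimes M_2\\
&\oplus\ H^*(Z_1)^-\otimes M_1\otimes H^*(V_2)\ \oplus\ H^*(Z_2)^-\otimes H^*(V_1)\otimes M_2,\\
H^*(W_1)^G={}&H^*(D_1\times R_1\times V_2)\ \oplus\ H^*(C_1)^-\otimes H^*(R_1)\otimes M_2,\\
H^*(W_2)^G={}&H^*(D_2\times V_1\times R_2)\ \oplus\ H^*(C_2)^-\otimes M_1\otimes H^*(R_2).
\end{align*}
This gives \eqref{eq:decomposition}, with $T=M_0\otimes M_1\otimes M_2$ and
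\begin{equation}\label{eq:summands}
\begin{split}
A={}&H^*(B\times V_1\times V_2)\oplus H^*(D_1\times R_1\times V_2)(-1)\\
&\oplus H^*(D_2\times V_1\times R_2)(-1)\oplus H^*(W_{12})(-2),\\
P_1={}&H^*(Z_1)^-\otimes H^*(V_2)\ \oplus\ H^*(C_2)^-\otimes H^*(R_2)(-1),\\
P_2={}&H^*(Z_2)^-\otimes H^*(V_1)\ \oplus\ H^*(C_1)^-\otimes H^*(R_1)(-1).
\end{split}
\end{equation}
The statements on $T$, $A$ and $P_i$ follow from Lemmas \ref{lem:kummer} and \ref{lem:bases}. The spaces $M_1$ and $M_2$ lie in degrees $a$ and $b$, so by \eqref{eq:parity} the summands $M_i\otimes P_i$ lie in degrees of parity opposite to $n$. Finally, the involution of $X$ induced by $\id\times\iota_1\times\id$ acts as $-1$ on $T$ and trivially on $A$, which proves the orthogonality.
\end{proof}

\begin{lemma}\label{lem:cy}
The variety $X$ is a Calabi--Yau $n$-fold.
\end{lemma}

\begin{proof}
The spaces $P_i$ are of Tate type and vanish in degree zero, so \eqref{eq:decomposition} gives $h^{p,0}(X)=0$ for $0<p<n$. It remains to show that $\pi_1(X)$ is trivial.

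Choose points $\rho_i\in R_i$. The strict transform of $Z\times\{\rho_1\}\times\{\rho_2\}$ in $\widetilde Y$ is isomorphic to $Z$, and its image in $X$ is a section of $X\to B$. Over $B^\circ=B\setminus(D_1\cup D_2)$ this morphism is a fiber bundle with fiber $F_1\times F_2$. Hence $\pi_1(X)$ is generated by the images of $\pi_1(F_1)$, $\pi_1(F_2)$ and, through the section, $\pi_1(B^\circ)$. The last image is trivial, because the section is defined on the simply connected variety $B$.

Let $\Delta\subset B$ be a small disc, transversal to $D_1$ and disjoint from $D_2$. Over $\Delta$, the variety $X$ is the product of $F_2$ with the restriction $X'$ of $Z_1*F_1$. The space $X'$ retracts onto its central fiber. This fiber is the union of $V_1$ and a $\PP^1$-bundle over $R_1$, attached to $V_1$ along a section. As $V_1$ is rational, van Kampen's theorem shows that $X'$ is simply connected. So $\pi_1(F_1)$ has trivial image in $\pi_1(X)$, and the same argument applies to $F_2$.
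\end{proof}

\subsection{The family}
Let $\Wc=\{(\alpha,\beta)\in\CC^2:4\alpha^3+27\beta^2\neq0\}$ be the base of the Weierstrass family $y^2=x^3+\alpha x+\beta$. Its monodromy group on $H^1(E,\ZZ)$ is the whole of $SL_2(\ZZ)$. Set
\[
S=(\CC\setminus\{0,1\})\times\Wc^m\quad\text{for $n$ odd},\qquad S=\Wc^m\quad\text{for $n$ even},
\]
where the first factor in the odd case carries the parameter $\lambda$. All the centers blown up above are smooth over $S$. We therefore obtain a smooth projective family $\Xc\to S$ with fibers $X_s$, and \eqref{eq:decomposition} is a decomposition of variations of Hodge structure. The symmetric group $\mathfrak S_m$ acts on $S$ by permuting the elliptic curves.

\begin{lemma}\label{lem:complete}
The family $\Xc\to S$ is complete at every point.
\end{lemma}

\begin{proof}
Since $n\geq4$, Proposition \ref{prop:cohomology} gives $H^{n-1,1}(X_s)=T^{n-1,1}$. The line $T^{n,0}$ is the tensor product of $M_0^{d,0}$ and the lines $H^{1,0}(E_i)$. The space $T^{n-1,1}$ is spanned by the lines obtained from it by replacing one factor of type $(1,0)$ with its conjugate. The period maps of the Weierstrass and Legendre families are submersive, so by the Leibniz rule the differential
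\[
T_sS\arw\Hom\bigl(H^{n,0}(X_s),H^{n-1,1}(X_s)\bigr)
\]
of the period map is surjective. As $K_{X_s}$ is trivial, the target is identified with $H^1(X_s,T_{X_s})$, and the differential with the Kodaira--Spencer map. A family with surjective Kodaira--Spencer map is complete \cite{kodairaspencer}.
\end{proof}

\section{Hodge equivalence without derived or \texorpdfstring{$\LL$}{L}-equivalence}

For a subset $I\subset\{1,\dots,m\}$ we write $M_I=\bigotimes_{i\in I}H^1(E_i)$. If $|I|=a$, we denote by $X_I$ the fiber of $\Xc$ in which $F_1$ is built from the curves indexed by $I$ and $F_2$ from those indexed by the complement $I^c$, both taken in increasing order. For $n$ odd the parameter $\lambda$ is kept fixed.

\subsection{Inequivalent Calabi--Yau manifolds}
Recall that the \emph{Hodge group} of a rational Hodge structure is the smallest algebraic group over $\QQ$ whose real points contain the circle acting by $z^{p-q}$ on classes of type $(p,q)$. If $E_1,\dots,E_m$ are pairwise non-isogenous and have no complex multiplication, the Hodge group of $\bigoplus_i H^1(E_i)$ is $\prod_iSL(H^1(E_i))$ \cite{imai}.

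\begin{proposition}\label{prop:different}
Let $E_1,\dots,E_m$ be pairwise non-isogenous and without complex multiplication. Let $I\neq J$ be subsets of cardinality $a$, and if $n$ is odd assume also $J\neq I^c$. Then $H^k(X_I)\not\simeq H^k(X_J)$ as rational Hodge structures for some $k$. Moreover $X_I$ and $X_J$ are not derived equivalent, not $\LL$-equivalent and not birational.
\end{proposition}

\begin{proof}
Let $H'(X)$ be the sum of the groups $H^k(X)$ with $k\equiv n+1\pmod 2$.

\smallskip\noindent\textbf{Claim.} No $\QQ$-linear isomorphism $f:H'(X_I)\to H'(X_J)$ preserves the grading by $p-q$.

\smallskip\noindent By Proposition \ref{prop:cohomology}, the grading by $p-q$ on $H'(X_I)$ is induced by the following representation of $\prod_iSL(H^1(E_i))$:
\[
H'(X_I)=M_I^{\oplus p_1}\oplus M_{I^c}^{\oplus p_2}\oplus(\text{trivial}).
\]
The same holds for $J$. The elements commuting with $f$ form a subgroup defined over $\QQ$ which contains the circle. Hence $f$ is an isomorphism of representations. The representations $M_K$, for $K\neq\emptyset$, are irreducible, nontrivial and pairwise non-isomorphic, and $p_1,p_2>0$. Since $J\neq I$, this forces $J=I^c$ and $p_1=p_2$. For $n$ odd we have excluded $J=I^c$. For $n$ even $J=I^c$ implies $a=b$, and then $p_1>p_2$ by \eqref{eq:multiplicities}. This proves the claim, and with it the first assertion.

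A derived equivalence is a Fourier--Mukai transform. It induces an isomorphism of rational cohomology which preserves the parity of the degree and the grading by $p-q$ \cite[Theorem 5.14, Propositions 5.33 and 5.39]{huybrechts}. This is excluded by the claim.

Finally, consider the Hodge characteristic $[X]\mapsto\sum_k(-1)^k[H^k_c(X)]$, with values in the Grothendieck ring of polarizable rational Hodge structures. It sends $\LL$ to a unit, so it takes the same value on $\LL$-equivalent varieties. By Kontsevich's theorem it also takes the same value on birational Calabi--Yau manifolds (see \cite[Section 4]{denefloeser} or \cite{looijenga}). For $X$ smooth and projective $H^k(X)$ is semisimple and pure of weight $k$, so it is determined by the Hodge characteristic. Both relations would therefore contradict the first assertion.
\end{proof}

\subsection{Hodge equivalence}
Rationally, the summand $T$ is visibly symmetric in the elliptic curves. The construction of $X$ is not symmetric, so we have to control the lattice
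\[
T_\ZZ(s):=T(s)\cap H^n(X_s,\ZZ)_\tf ,\qquad s\in S.
\]

\begin{lemma}\label{lem:monodromy}
Let $s\in S$ and let $s'$ be its image under a permutation in $\mathfrak S_m$. The corresponding permutation of tensor factors $\varphi:T(s)\to T(s')$ restricts to a Hodge isometry $T_\ZZ(s)\simeq T_\ZZ(s')$.
\end{lemma}

\begin{proof}
The map $\varphi$ is an isomorphism of rational Hodge structures. The identifications in Lemma \ref{lem:kummer} and Proposition \ref{prop:cohomology} are given by pullbacks along blow-ups and quotient maps whose degrees do not depend on $s$. Therefore the cup product on $T(s)$ is the tensor product of the cup products on $M_0$ and on the $H^1(E_i)$, multiplied by a constant independent of $s$. Hence $\varphi$ is a rational isometry.

Let $M_\ZZ(s)=\bigotimes_iH^1(E_i,\ZZ)$. The lattice $T_\ZZ(s)\subset M_0\otimes M_\ZZ(s)$ is preserved by the monodromy along $\Wc^m$. This monodromy acts trivially on $M_0$, and through the full group $SL_2(\ZZ)^m$ on $M_\ZZ(s)$. The $\ZZ$-span of $SL_2(\ZZ)$ is a ring containing the matrix units $e_{12}$ and $e_{21}$, so it is the whole matrix ring. It follows that $T_\ZZ(s)$ is a module over $\End(M_\ZZ(s))$. Applying the matrix units of this ring we obtain
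\[
T_\ZZ(s)=\Lambda(s)\otimes M_\ZZ(s),\qquad
\Lambda(s):=\{x\in M_0: x\otimes M_\ZZ(s)\subset T_\ZZ(s)\}.
\]
Both $T_\ZZ$ and $M_\ZZ$ are local systems. So the subgroup $\Lambda(s)$ of the fixed vector space $M_0$ is locally constant on $\Wc^m$, and hence constant. In particular $\Lambda(s)=\Lambda(s')$. Since the permutation carries $M_\ZZ(s)$ onto $M_\ZZ(s')$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:hodge}
For every $s\in S$, the fibers of $\Xc$ over the orbit $\mathfrak S_m\cdot s$ are pairwise Hodge equivalent.
\end{proposition}

\begin{proof}
Let $s'$ and $\varphi$ be as in Lemma \ref{lem:monodromy}. The manifolds $X_s$ and $X_{s'}$ are diffeomorphic, so the torsion subgroups of their cohomology are isomorphic, and we may work modulo torsion. For $n$ odd $H^n(X_s,\ZZ)_\tf=T_\ZZ(s)$, and we are done.

Let $n$ be even. Parallel transport along a path gives an isometry
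\[
\gamma:H^n(X_{s'},\ZZ)_\tf\arw H^n(X_s,\ZZ)_\tf
\]
which maps $T_\ZZ(s')$ onto $T_\ZZ(s)$. By Lemma \ref{lem:extension}, the isometry $\gamma\circ\varphi$ of $T_\ZZ(s)$ extends to an isometry $\Psi$ of $H^n(X_s,\ZZ)_\tf$. Then $\gamma^{-1}\circ\Psi$ is an isometry extending $\varphi$. It maps the orthogonal complement $A^n(s)$ of $T(s)$ onto $A^n(s')$. Both complements have pure type $(n/2,n/2)$, so $\gamma^{-1}\circ\Psi$ preserves the Hodge structure.
\end{proof}

\subsection{Counterexamples to the weak forms of the Torelli theorem}
We can now collect the results. With $m$ and $a$ as in \eqref{eq:parity}, set
\[
N_n=\frac12\binom ma\quad\text{if }n\equiv1\pmod4,\qquad N_n=\binom ma\quad\text{otherwise.}
\]

\begin{theorem}[Theorem \ref{thm:main_intro}]\label{thm:main_body}
Let $n\geq4$. The family $\Xc\to S$ is a smooth projective family of Calabi--Yau $n$-folds, complete at every point. Let $s\in S$ be such that $E_1,\dots,E_m$ are pairwise non-isogenous and have no complex multiplication, which holds for very general $s$. Then $X_s$ belongs to a set of $N_n$ fibers, any two of which:
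\begin{enumerate}
\item are Hodge equivalent;
\item have non-isomorphic rational Hodge structures in some degree, and hence non-isomorphic rational Chow motives;
\item are not birational, not derived equivalent and not $\LL$-equivalent.
\end{enumerate}
Moreover $N_n\geq c\,2^n/\sqrt n$ for a constant $c>0$.
\end{theorem}

\begin{proof}
The first sentence is Lemmas \ref{lem:cy} and \ref{lem:complete}. One has $X_s=X_{\{1,\dots,a\}}$. Consider the fibers $X_I$ with $|I|=a$. If $n$ is odd and $a=b$, which happens exactly for $n\equiv1\pmod 4$, keep only the subsets $I$ containing $1$. This leaves $N_n$ fibers. They satisfy (1) by Proposition \ref{prop:hodge}, and (2) and (3) by Proposition \ref{prop:different}. The estimate follows from Stirling's formula, since $m\geq n-2$ and $|a-m/2|\leq1$.
\end{proof}

\section{Low dimensions and relation with tensor constructions}

For $n=4$ one has $F_i=E_i$ and $V_i=\PP^1$, and $X$ is a crepant resolution of $(Z\times E_1\times E_2)/G$, where $Z$ is a fixed $K3$ surface of Picard number $20$. From \eqref{eq:summands} we read
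\begin{gather*}
H^3(X)=H^1(E_1)(-1)^{\oplus(6+8)}\oplus H^1(E_2)(-1)^{\oplus2},\qquad h^{2,1}=16,\qquad h^{3,1}=2,\\
h^{1,1}=14+16+24=54,\qquad h^{2,2}=(26+32+48+128)+2=236.
\end{gather*}
These numbers satisfy the Riemann--Roch relation $h^{2,2}=2(22+2h^{1,1}+2h^{3,1}-h^{2,1})$ for Calabi--Yau fourfolds. The Hodge equivalent fourfolds $X(E_1,E_2)$ and $X(E_2,E_1)$ have intermediate Jacobians isogenous to $E_1^{14}\times E_2^2$ and $E_1^2\times E_2^{14}$.

For $n=5$ the $F_i$ are Kummer surfaces. The middle cohomology has rank $32$, and
\[
H^4(X_I)=M_I(-1)^{\oplus16}\oplus M_{I^c}(-1)^{\oplus16}\oplus A^4 .
\]
The three Hodge equivalent fivefolds correspond to the three ways of dividing four curves into two pairs.

In dimension four the two partners have the same simple constituents, with different multiplicities. From dimension five on the constituents differ, and the difference survives taking products.

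\begin{proposition}\label{prop:powers}
Let $n\geq5$, let $s\in S$ be very general, and let $I,J$ be subsets of cardinality $a$ with $J\neq I,I^c$. Then a Tate twist of $M_J$ occurs in $H^*(X_J)$, but no Tate twist of $M_J$ occurs in the cohomology of any power of $X_I$.
\end{proposition}

\begin{proof}
The first assertion is part of Proposition \ref{prop:cohomology}. For the second, note that the Hodge group of $M_0\oplus\bigoplus_iH^1(E_i)$ contains $\{1\}\times\prod_iSL(H^1(E_i))$. For $n$ odd this follows from \cite{imai}, applied to the curves $Z,E_1,\dots,E_m$. For $n$ even the Hodge group of $M_0$ is a torus, so the derived subgroup acts trivially on $M_0$, and it surjects onto $\prod_iSL(H^1(E_i))$.

Since $J$ is a nonempty proper subset different from $I$ and $I^c$, there are $i\in J$ and $j\notin J$ lying both in $I$ or both in $I^c$. Consider the element of the Hodge group which acts as $-1$ on $H^1(E_i)$ and $H^1(E_j)$, and trivially on the other summands. It acts trivially on $T$, $M_I$ and $M_{I^c}$, hence on the cohomology of every power of $X_I$. It acts as $-1$ on every Tate twist of $M_J$.
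\end{proof}

\appendix
\section{Lattice computations}

Here we prove the extension statement used in Proposition \ref{prop:hodge}. For a nondegenerate even lattice $K$, let $q_K:K^*/K\to\QQ/2\ZZ$ be its discriminant form, and let $l(K)$ be the minimal number of generators of $K^*/K$. We need the following consequence of \cite[Theorem 1.14.2]{nikulin}.

\begin{theorem}[Nikulin]\label{thm:nikulin}
Let $K$ be a nondegenerate, even, indefinite lattice with $\rk K\geq l(K)+2$. Then the natural map $O(K)\to O(q_K)$ is surjective.
\end{theorem}

From now on $n$ is even and $s\in S$ is fixed. We write $\Gamma=H^n(X_s,\ZZ)_\tf$ and $T_\ZZ=T_\ZZ(s)$. The lattice $\Gamma$ is unimodular, and $T_\ZZ$ is a nondegenerate primitive sublattice of rank $2^{m+1}$. Recall that $w\in\Gamma$ is \emph{characteristic} if $x^2\equiv x\cdot w\pmod2$ for all $x\in\Gamma$.

\begin{lemma}\label{lem:characteristic}
There is a characteristic vector $w\in\Gamma\cap A^n$ such that $\Sigma:=T_\ZZ\oplus\ZZ w$ is nondegenerate and primitive in $\Gamma$.
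\end{lemma}

\begin{proof}
If $\Gamma$ is even take $w=0$. Suppose that $\Gamma$ is odd. The middle Wu class of $X_s$ is a polynomial in the Stiefel--Whitney classes, hence it is the reduction of an integral polynomial $w_0$ in the Chern classes. Let $\eta$ be a relatively ample class on $\Xc$. For $k\gg0$ the vector $w_0+2k\eta^{n/2}$ is characteristic, monodromy invariant and of positive square. It is not divisible by two, because $\Gamma$ is odd. So it is an odd multiple of a primitive vector $w$, which has the same three properties. As $T$ has no nonzero monodromy invariants, $w\in A^n$.

Let $x=t+cw\in\Gamma$, with $t\in T$ and $c\in\QQ$. For every monodromy operator $g$ one has $(g-1)t=(g-1)x\in T_\ZZ$. Using the first factor $SL_2(\ZZ)$ we get $e_{12}t,\,e_{21}t\in T_\ZZ$. Since $T_\ZZ$ is stable under $e_{12}$ and $e_{21}$, it contains $t=(e_{21}e_{12}+e_{12}e_{21})t$. Then $cw\in\Gamma$, and $c\in\ZZ$ because $w$ is primitive. Hence $\Sigma$ is primitive.
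\end{proof}

\begin{lemma}\label{lem:complement}
The lattice $K=\Sigma^\perp\subset\Gamma$ satisfies the hypotheses of Theorem \ref{thm:nikulin}.
\end{lemma}

\begin{proof}
It is nondegenerate, and it is even because it is orthogonal to $w$. One has $K\otimes\QQ=A^n\cap w^\perp$. By \eqref{eq:summands} the space $A^n$ contains
\[
H^2(B)\otimes H^{2a}(V_1)\otimes H^{b-a}(V_2).
\]
This subspace has dimension at least $12$, and it is totally isotropic since $\dim V_1=a\geq 1$. So $K$ contains a nonzero isotropic vector and is indefinite.

Since $\Gamma$ is unimodular, $K^*/K\simeq\Sigma^*/\Sigma$. Thus $l(K)\leq\rk\Sigma\leq2^{m+1}+1$, while $\rk K\geq\dim A^n-1$. It is therefore enough to show that $\dim A^n\geq2^{m+1}+4$.

The space $A^n$ contains $H^{n-4}(W_{12})(-2)$. The variety $W_{12}$ consists of eight copies of $R_1\times R_2$ and has dimension $m-2=n-4$. As $a$ and $b$ are odd, its total Betti number is $8r_ar_b\geq2\cdot6^m$. Its cohomology is concentrated in $m-1$ even degrees, and by the hard Lefschetz theorem the middle group is the largest. Hence, for every even $m\geq2$,
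\[
\dim A^n\geq\frac{2\cdot6^m}{m-1}\geq2^{m+1}+4 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:extension}
Every isometry $\psi$ of $T_\ZZ$ extends to an isometry of $\Gamma$.
\end{lemma}

\begin{proof}
Extend $\psi$ to $\Sigma$ by $\psi(w)=w$. Since $\Gamma$ is unimodular and $\Sigma$ is primitive, $\Gamma/(\Sigma\oplus K)$ is the graph of an isomorphism $\theta:\Sigma^*/\Sigma\to K^*/K$. If $x=y+z\in\Gamma$, with $y\in\Sigma^*$ and $z\in K^*$, then
\[
q_K(\theta(y))=z^2=x^2-y^2\equiv y\cdot w-y^2\pmod{2\ZZ}.
\]
The right-hand side is invariant under $\psi$, so $\theta\psi\theta^{-1}\in O(q_K)$. By Lemma \ref{lem:complement} and Theorem \ref{thm:nikulin}, this automorphism is induced by some $\psi'\in O(K)$. The isometry $\psi\oplus\psi'$ preserves the graph of $\theta$, and therefore it preserves $\Gamma$.
\end{proof}

\end{document}
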